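\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\frc}{\mathfrak{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\eps}{\epsilon}
\newcommand{\MSb}{\overline{\rm MS}}

\title{Rapidity-only TMD factorization at three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{Rapidity-only TMD factorization uses a single cutoff for each TMD. Its coefficient function has been known only at one loop, for gluon fusion, and in a regularization which is not gauge invariant. We give a gauge-invariant and UV-finite definition of the rapidity-only TMD which agrees with the earlier one at one loop in the Sudakov region. From published factorization theorems we derive its all-order relation to the CSS TMD. This yields the coefficient function and the evolution kernel through three loops, with running coupling, for gluon fusion and for the Drell-Yan process. The kinematical restriction of the one-loop analysis is removed.}

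\begin{document}
\maketitle

\section{Introduction}

Production of a colorless state with mass $Q$ and transverse momentum $q_\perp\ll Q$ is usually described by CSS factorization \cite{CSS,Collins}, where each TMD depends on a UV scale and a rapidity scale. Balitsky, Tarasov and Chirilli developed an alternative modeled on small-$x$ methods, in which each TMD has only a rapidity cutoff \cite{BT15,BT17,BC19,BC22,B23}. In impact-parameter space it reads
\begin{equation}
W(x_A,x_B,b)=W_0\,\frc\;\cG^{\sigma_p}(x_A,b)\cdot\cG^{\sigma_t}(x_B,b)+\text{power corrections}.
\label{fact}
\end{equation}
Here $W_0$ is the Born factor, the dot is the Born contraction of indices and flavors, and $\sigma_p,\sigma_t$ are the cutoffs of the projectile and target TMDs. For gluon fusion, Balitsky \cite{B23} found
\begin{gather}
\ln\frc=\frac{\alpha_sN_c}{2\pi}\big[\ell^2-2y_py_t+{\rm const}\big]+O(\alpha_s^2),
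\label{old}\\
\ell=\ln\frac{b^2s\sigma_p\sigma_t}{4},\qquad
y_t=\ln\frac{x_A}{\sigma_t}+\gamma_E,\qquad y_p=\ln\frac{x_B}{\sigma_p}+\gamma_E .
\label{logs}
\end{gather}
This is also the accuracy of the recent application in Ref.~\cite{B26}.

Several problems were left open. The cutoff is imposed by a point splitting which is not gauge invariant and is meant as a rule for cutting longitudinal integrals \cite{BC22}. The argument of $\alpha_s$ in Eq.~(\ref{old}) is undetermined. The derivation needs $\sigma_p\sigma_ts\ll m_N^2$, and hence $Q^2/q_\perp^2\gg q_\perp^2/m_N^2$. Finally, the exact relation to CSS evolution was not established. Relations between single-parameter and CSS evolutions have since been found with leading-order kernels \cite{DKL1,DKL2,CI}, and a different scheme covering large and small $x$ has been constructed at one loop \cite{MSTT1,MSTT2}.

In this paper we define the rapidity-only TMD as a ratio of hadron and vacuum correlators of the same gauge-invariant fields. We show that Eq.~(\ref{fact}) then holds to all orders, with
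\begin{align}
\ln\frc&=\Phi(M_p)+\Phi(M_t)-\Phi(Q)+\int_{\mu_b^2}^{Q^2}\!\frac{d\mu^2}{\mu^2}\,\cE(a_\mu)+c(a_b),
\label{main}\\
\Phi(M)&=\int_{\mu_b^2}^{M^2}\!\frac{d\mu^2}{\mu^2}\Big[\cA(a_\mu)\ln\frac{M^2}{\mu^2}-\cD(a_\mu)\Big],
\label{Phi}
\end{align}
where $a_\mu=\alpha_s(\mu)/4\pi$, $a_b=a_{\mu_b}$, and
\begin{equation}
\mu_b=\frac{2e^{-\gamma_E}}{b},\qquad M_p^2=x_A\sigma_ps\,e^{-\gamma_E},\qquad M_t^2=x_B\sigma_ts\,e^{-\gamma_E}.
\end{equation}
We determine the series $\cA,\cD,\cE,c$ through three loops. No condition on the product $\sigma_p\sigma_ts$ is needed.

The derivation rests on earlier work. The hadron correlator is the fully unintegrated beam function \cite{CRS,MP,JPW}, and its weight is the exponential regulator of Li, Neill and Zhu \cite{LNZ}. A factorization formula with two such correlators and an inverse soft function appears in Ref.~\cite{MP}. Division by a vacuum matrix element has been used for quasidistributions \cite{BVZ}. The multi-loop hard and soft functions are taken from the literature. What is new is the construction of a rapidity-only TMD from these objects, the proof that it extends the point-split TMD, and the resulting coefficient function and evolution equations.

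Sect.~\ref{sec:input} states the published results which we use. The TMD is defined in Sect.~\ref{sec:def} and compared with point splitting in Sect.~\ref{sec:ps}. Its evolution is derived in Sect.~\ref{sec:evol} and the coefficient function in Sect.~\ref{sec:result}. Sect.~\ref{sec:dglap} treats the transition to DGLAP evolution. The Appendix contains a direct two-loop check and the perturbative coefficients.

\section{TMD factorization for gluon fusion and the Drell-Yan process\label{sec:input}}

We write $k=\alpha p_1+\beta p_2+k_\perp$, with light-like $p_1$ and $p_2$ along the unpolarized projectile and target. Then $s=2p_1\cdot p_2$ and $Q^2=x_Ax_Bs$. The largest of $1/b$ and the intrinsic transverse scales of the hadrons is denoted by $Q_\perp$.

For gluon fusion, $W$ is the hadronic tensor of the operator $g^2F_{\mu\nu}^aF^{a\mu\nu}$ renormalized in the $\MSb$ scheme at the scale $Q$, and we set $C=N_c$, $\kappa=1$. For the Drell-Yan process, $W$ is the trace of the electromagnetic hadronic tensor, and $C=C_F$, $\kappa=0$. We work in $d=4-2\eps$ dimensions with $n_f$ massless quarks. Series are written as $X(a)=\sum_{n\geq1}X_na^n$. An overdot means $d/d\ln\mu^2$, so that
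\begin{equation}
\dot a=-a\bar\beta(a),\qquad \bar\beta(a)=\beta_0a+\beta_1a^2+\beta_2a^3+\dots
\end{equation}

Let $[u,v]$ be a straight gauge link and put
\begin{equation}
\cF^{i}=[-\infty p_1,0]\,\frac{p_{1\mu}F^{\mu i}(0)}{p_1\cdot p_2},\qquad T=x\sigma s,\qquad M^2=Te^{-\gamma_E}.
\end{equation}
The bare unintegrated correlator of the target is the connected matrix element
\begin{equation}
\cB^{ij}_{\rm bare}(x,b;\sigma)=\frac1x\sum_X\delta(1-x-\beta_X)\,e^{-\alpha_X/\sigma+i(p_X,b)_\perp}
\langle p_B|\cF^{i,a}|X\rangle\langle X|\cF^{j,a}|p_B\rangle ,
\label{Bdef}
\end{equation}
where $\alpha_X$ is the $\alpha$ component of $p_X-p_B$. The links are joined at infinity in the usual way. At $k=\alpha p_1+xp_2$ the same fields define the vacuum spectral density
\begin{equation}
\sum_X(2\pi)^{d-1}\delta^d(k-p_X)\langle0|\cF^{i,a}|X\rangle\langle X|\cF^{j,c}|0\rangle=\delta^{ac}\delta^{ij}x^2j(k^2).
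\end{equation}
Since $k^2=\alpha xs$, integration with the same weight $e^{-\alpha/\sigma}$ gives the Laplace transform of the jet function,
\begin{equation}
J_{\rm bare}(M)=\int_0^\infty\!dk^2\,e^{-k^2/T}j(k^2)=1+O(a).
\end{equation}
For quarks, $\cF^i$ is replaced by the good component of $[-\infty p_1,0]\psi(0)$. The normalization is such that at tree level $J=1$, and $\cB=\delta(1-x)$ on a quark state. Projectile quantities follow from $p_1\leftrightarrow p_2$, $\alpha\leftrightarrow\beta$.

We use three published all-order results.

\paragraph{(i) UV renormalization.}
$\cB_{\rm bare}$ and $J_{\rm bare}$ have the same renormalization factor, which does not depend on $b$ and does not mix parton species \cite{STW,Berger,JPW}. The Laplace transform of Eq.~(2.14) of Ref.~\cite{JPW} gives $\cB_{\rm bare}=Z_J\cB$, $J_{\rm bare}=Z_JJ$ and
\begin{equation}
\frac{d\ln\cB}{d\ln\mu^2}=\frac{d\ln J}{d\ln\mu^2}=\Gamma\ln\frac{\mu^2}{M^2}+\gamma_J,
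\label{RGB}
\end{equation}
where $\Gamma$ is the cusp anomalous dimension.

\paragraph{(ii) CSS factorization.}
At leading power in $Q_\perp/Q$ one has \cite{CSS,Collins,EKMP,CR}
\begin{gather}
W=W_0\,H(Q,\mu)\,\tilde f(x_A,b;\mu,\zeta_A)\cdot\tilde f(x_B,b;\mu,\zeta_B),\qquad \zeta_A\zeta_B=Q^4,
\label{CSS}\\
\frac{\partial\ln\tilde f}{\partial\ln\zeta}=\frac12K(b,\mu),\qquad
\frac{d\ln H}{d\ln\mu^2}=\Gamma\ln\frac{Q^2}{\mu^2}+\gamma_H,\qquad H(Q,Q)=g^{4\kappa}(Q)\,e^{h(a_Q)}.
\label{RGH}
\end{gather}
Here $K$ is the Collins-Soper kernel, and $e^h$ is the squared modulus of the $\MSb$ matching coefficient of the time-like form factor.

\paragraph{(iii) Exponential regulator.}
At leading power in $Q_\perp^2/M^2$ one has \cite{LNZ,Luo1,Luo2} (see also Ref.~\cite{PWZ})
\begin{gather}
\cB(x,b;\sigma,\mu)=\tilde f(x,b;\mu,\zeta)\sqrt{S(b;\mu,\nu^2)},\qquad\nu^2\zeta=M^4,
\label{refact}\\
\frac{\partial\ln S}{\partial\ln\nu^2}=K(b,\mu),\qquad
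\frac{d\ln S}{d\ln\mu^2}=\Gamma\ln\frac{\mu^2}{\nu^2}-\gamma_s,
\label{RGS}
\end{gather}
where $S$ is the TMD soft function of Ref.~\cite{LZ}.

Eq.~(\ref{refact}) translates Eqs.~(2.24)--(2.27) of Ref.~\cite{Luo1} as follows. The weight $\exp(-2e^{-\gamma_E}k^0/\nu)$ used there equals $e^{-(\alpha+\beta)/\sigma}$ with $\nu=\sigma\sqrt s\,e^{-\gamma_E}$. Its $\beta$-dependent factor is fixed by the $\delta$-function and tends to 1 as $\nu\to\infty$. The beam function of that paper is therefore $\cB/S$, and its product with $\sqrt S$ is $\tilde f$ at $\zeta=x^2s$. This gives $\nu^2\zeta=M^4$. By boost invariance $\cB$ depends on $\sigma$ only through $M$, so the limit $\nu\to\infty$ means $M\gg Q_\perp$. By the two equations involving $K$, the r.h.s.\ of Eq.~(\ref{refact}) does not depend on $\zeta$.

At $b\Lambda_{\rm QCD}\ll1$ we write
\begin{equation}
K(b,\mu_b)=\gamma_r(a_b),\qquad\ln S(b;\mu_b,\mu_b^2)=c^\perp(a_b).
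\end{equation}
The $\mu$-independence of $W$ implies $2\gamma_J+\gamma_H+\gamma_s=0$, so we can set
\begin{equation}
\gamma_J=\gamma_\delta-\gamma_s,\qquad\gamma_H=\gamma_s-2\gamma_\delta,\qquad
\hat\gamma\equiv\gamma_\delta-\kappa\bar\beta.
\label{gammas}
\end{equation}
The series $\gamma_\delta$ is known to be the coefficient of $\delta(1-\xi)$ in the diagonal DGLAP kernel $P(\xi)$ \cite{LZ}.

\section{Gauge-invariant TMD with a rapidity-only cutoff\label{sec:def}}

We define
\begin{equation}
\cG^\sigma(x,b)=N(a_M)\,\lim_{\eps\to0}\frac{\cB_{\rm bare}(x,b;\sigma)}{J_{\rm bare}(M)} .
\label{def}
\end{equation}
In coordinate space, the weight $e^{-\alpha_X/\sigma}$ is an imaginary translation along $p_2$ of one field \emph{together with} its gauge link. Point splitting instead moves the link away from the field. For this reason the ratio (\ref{def}) is gauge invariant at every $\sigma$. By (i) it is UV finite, so no subtraction scale enters and $\sigma$ is the only cutoff.

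The numerical factor $N$ is a convention, and $N=1$ is allowed. To make contact with Ref.~\cite{B23}, whose gluon operator contains $g^2$, we write $N=g^{2\kappa}(M)\,e^{z(a_M)}J(M,\mu=M)$. Then
\begin{equation}
\cG^\sigma(x,b)=g^{2\kappa}(M)\,e^{z(a_M)}\,\cB(x,b;\sigma,\mu=M).
\label{def2}
\end{equation}
The all-order formulas below hold for any series $z(a)$. In the next Section we show that one value of $z_1$ reproduces point splitting.

\section{Comparison with point splitting\label{sec:ps}}

Consider the one-loop diagrams in the Sudakov region $M\gg Q_\perp$, and let $\tau=\alpha xs$ for the loop gluon. Both prescriptions insert weights that tend to 1 at $\tau\ll T$. They can therefore differ only at $\tau\gtrsim T$, where transverse momenta of the background partons are power corrections. We take these partons on shell with zero transverse momentum.

It was shown in Refs.~\cite{BC22,B23} that only the eikonal diagrams, in which the gluon ends on a gauge link, are sensitive to the cutoff. In all other terms the weight can be replaced by 1, so these terms are the same in the two prescriptions. The eikonal diagrams and their mirror images multiply the tree-level matrix element by
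\begin{equation}
4aC\int_0^\infty\!d\tau\int\frac{d^2p}{\pi p^2}\,\frac{w_R(\tau)e^{i(p,b)_\perp}-w_V(\tau)}{\tau+p^2},
\label{eik}
\end{equation}
where $p$ is a Euclidean transverse vector. Point splitting gives $e^{-i\alpha/\sigma}$ in a diagram and $e^{i\alpha/\sigma}$ in its mirror image, so $w_R=w_V=\cos(\tau/T)$. For $\cB_{\rm bare}$ we have $w_R=e^{-\tau/T}$ and $w_V=1$.

\subsection{Production diagrams}
The oscillating factor restricts $p$ to $p\lesssim1/b$. At $p^2\ll T$,
\begin{equation}
\int_0^\infty\!d\tau\,\frac{\cos(\tau/T)}{\tau+p^2}\simeq\int_0^\infty\!d\tau\,\frac{e^{-\tau/T}}{\tau+p^2}\simeq\ln\frac{T}{p^2}-\gamma_E,
\label{same}
\end{equation}
up to terms of order $(p^2/T)\ln(T/p^2)$. The difference of the two production terms is thus IR finite and of order $1/(Tb^2)$. At leading power they coincide.

\subsection{Virtual contributions}
At $w_V=1$ the virtual integral is scaleless and vanishes. For later use, we calculate the point-split integral with the gluon propagator $1/(-k^2)$ multiplied by $(-\mu^2/k^2)^u$. The integrand of Eq.~(\ref{eik}) is the residue at the pole $\beta=0$ of the gauge link, where $-k^2=p^2$. With $w=\eps+u$ we get
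\begin{align}
V(u)&=-4aC\mu^{2w}e^{\gamma_E\eps}\int_0^\infty\!d\tau\cos\frac\tau T\int\frac{d^{2-2\eps}p}{\pi^{1-\eps}}\frac{1}{(p^2)^{1+u}(\tau+p^2)}
\nonumber\\
&=-\frac{4aC}{w^2}\Big(\frac{\mu^2}{M^2}\Big)^{w}n(\eps)\,v(w).
\label{V}
\end{align}
Both integrals converge at $-1<w<0$. The one over $p$ equals $\tau^{-1-w}\Gamma(-w)\Gamma(1+w)/\Gamma(1-\eps)$, and the one over $\tau$ then gives $T^{-w}\Gamma(-w)\cos(\pi w/2)$. Hence
\begin{align}
n(\eps)&=\frac{e^{\gamma_E\eps}}{\Gamma(1-\eps)}=1-\frac{\zeta_2}2\eps^2-\frac{\zeta_3}3\eps^3+\dots,
\nonumber\\
v(w)&=e^{-\gamma_Ew}\,\Gamma^2(1-w)\Gamma(1+w)\cos\frac{\pi w}2=1+\frac{3\zeta_2}4w^2+\frac{\zeta_3}3w^3+\dots
\label{nv}
\end{align}

The bare point-split TMD is therefore $[1+V(0)]\cB_{\rm bare}$. The double pole and the $\sigma$-dependent single pole of $V(0)$ cancel those of $Z_J$, leaving $a\gamma^\delta_1/\eps$. For gluons $\gamma_1^\delta=\beta_0$, and this pole is absorbed by the factor $g^2$ in the operator. For quarks we subtract it at $\mu=M$. Since $V(0)=-aC(4/\eps^2+\zeta_2)$ at $\mu=M$, the point-split TMD equals Eq.~(\ref{def2}) with
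\begin{equation}
z_1=-C\zeta_2 .
\label{z1}
\end{equation}
We adopt this value from now on.

The constants $z_2,z_3$ remain normalization conventions and may be set to zero. The quark-bubble corrections to the point-split quark TMD also have the form (\ref{def2}), see Appendix~\ref{app:bubble}.

\section{Rapidity evolution and the relation to CSS\label{sec:evol}}

Eqs.~(\ref{refact}) and (\ref{def2}) give the relation between the two kinds of TMD,
\begin{equation}
\cG^\sigma(x,b)=g^{2\kappa}(M)\,e^{z(a_M)}\sqrt{S(b;M,M^2)}\;\tilde f(x,b;M,M^2).
\label{dict0}
\end{equation}
To display the dependence on $\sigma$, put $L=\ln(M^2/\mu_b^2)$ and $\tilde f_b(x)=\tilde f(x,b;\mu_b,\mu_b^2)$. We use Eq.~(\ref{refact}) at $\mu^2=\zeta=\mu_b^2$, where $\ln(\nu^2/\mu_b^2)=2L$, and integrate Eq.~(\ref{RGB}) from $\mu_b$ to $M$:
\begin{equation}
\cG^\sigma=g^{2\kappa}(M)\tilde f_b\exp\Big\{z(a_M)+\frac{c^\perp(a_b)}2+\gamma_r(a_b)L
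-\int_{\mu_b^2}^{M^2}\!\frac{d\mu^2}{\mu^2}\Big[\Gamma\ln\frac{M^2}{\mu^2}-\gamma_J\Big]\Big\}.
\end{equation}
Next we apply the identities
\begin{equation}
\gamma_r(a_b)L=\int_{\mu_b^2}^{M^2}\!\frac{d\mu^2}{\mu^2}\Big[\gamma_r-\dot\gamma_r\ln\frac{M^2}{\mu^2}\Big],\qquad
X(a_M)=X(a_b)+\int_{\mu_b^2}^{M^2}\!\frac{d\mu^2}{\mu^2}\dot X,
\label{parts}
\end{equation}
the second one to $X=z+\kappa\ln g^2$. With Eq.~(\ref{gammas}) the result is
\begin{equation}
\cG^\sigma(x,b)=g^{2\kappa}(\mu_b)\exp\Big\{z(a_b)+\frac12c^\perp(a_b)-\Phi(M)\Big\}\tilde f_b(x),
\label{dict}
\end{equation}
where $\Phi$ is given by Eq.~(\ref{Phi}) with
\begin{equation}
\cA=\Gamma+\dot\gamma_r,\qquad\cD=\hat\gamma+\gamma_r-\gamma_s+\dot z .
\label{AD}
\end{equation}
The all-order evolution equation in the Sudakov region follows by differentiation:
\begin{equation}
\sigma\frac{d}{d\sigma}\cG^\sigma(x,b)=\Big[-\int_{\mu_b^2}^{M^2}\!\frac{d\mu^2}{\mu^2}\cA(a_\mu)+\cD(a_M)\Big]\cG^\sigma(x,b).
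\label{evol}
\end{equation}
In terms of the constants of Appendix~\ref{app:const},
\begin{align}
\cA_1&=4C,&\cA_2&=\Gamma_2,&\cA_3&=\Gamma_3-2\beta_0\gamma^r_2,
\nonumber\\
\cD_1&=\hat\gamma_1,&\cD_2&=\hat\gamma_2-C\zeta_2\beta_0,&\cD_3&=\hat\gamma_3-C\zeta_2\beta_1-2\beta_0(\rho+z_2).
\label{ADn}
\end{align}

For gluons $\hat\gamma_1=0$, so the one-loop kernel is $-\frac{\alpha_sN_c}{\pi}\big[\ln\frac{x\sigma sb^2}{4}+\gamma_E\big]$, as in Refs.~\cite{BC22,B26}. The term $\beta_0a^2L^2$ is absorbed by taking the coupling at $\mu^2=M\mu_b$. This is the logarithmic midpoint found from quark loops in Ref.~\cite{BC22}.

\section{Result for the coefficient function\label{sec:result}}

\subsection{All orders}
Let $Q,M_p,M_t\gg Q_\perp$. We use Eq.~(\ref{refact}) to eliminate both $\tilde f$'s from Eq.~(\ref{CSS}). Since $\ln S$ is linear in $\ln\nu^2$ and $\zeta_A\zeta_B=Q^4$,
\begin{equation}
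\sqrt{S(b;\mu,M_p^4/\zeta_A)\,S(b;\mu,M_t^4/\zeta_B)}=S(b;\mu,M_p^2M_t^2/Q^2).
\end{equation}
Substituting $\cB=J\cG/N$, we obtain Eq.~(\ref{fact}) with
\begin{equation}
\frc=\frac{H(Q,\mu)}{S(b;\mu,\sigma_p\sigma_ts\,e^{-2\gamma_E})}\,\frac{J(M_p,\mu)}{N(a_{M_p})}\,\frac{J(M_t,\mu)}{N(a_{M_t})}.
\label{compact}
\end{equation}
Thus $\frc$ is multiplicative in $b$ and $x_{A,B}$ to all orders, a property which Ref.~\cite{B23} had to assume.

Eq.~(\ref{RGS}) defines $S$ for every $\nu$, and we made no expansion in $\nu b$. The product $\sigma_p\sigma_ts$ is therefore unrestricted, and the condition $Q^2/q_\perp^2\gg q_\perp^2/m_N^2$ is unnecessary. Up to logarithms, the neglected terms are of order $Q_\perp^2/Q^2$ and $Q_\perp^2/M_{p,t}^2$. At $M_p\sim M_t\sim Q$ all of them are of order $Q_\perp^2/Q^2$, compared with $(Q_\perp/Q)^{1/2}$ for the cutoffs chosen in Ref.~\cite{B23}.

At $b\Lambda_{\rm QCD}\sim1$ the factor $S$ in Eq.~(\ref{compact}) is non-perturbative. At $b\Lambda_{\rm QCD}\ll1$ it can be evaluated. Taking $\mu=\mu_b$ in Eq.~(\ref{CSS}) and writing $L_Q=\ln(Q^2/\mu_b^2)$, we get
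\begin{align}
\frac{W}{W_0\,\tilde f_b\cdot\tilde f_b}
&=g^{4\kappa}(Q)\exp\Big\{h(a_Q)+\gamma_r(a_b)L_Q-\int_{\mu_b^2}^{Q^2}\!\frac{d\mu^2}{\mu^2}\Big[\Gamma\ln\frac{Q^2}{\mu^2}+\gamma_H\Big]\Big\}
\nonumber\\
&=g^{4\kappa}(\mu_b)\exp\Big\{h(a_b)-\Phi(Q)+\int_{\mu_b^2}^{Q^2}\!\frac{d\mu^2}{\mu^2}\cE\Big\}.
\label{Wb}
\end{align}
In the second line we used Eq.~(\ref{parts}) and defined $\cE$ by $\cD+\cE=\gamma_r-\gamma_H+\dot h-2\kappa\bar\beta$. Dividing by two copies of Eq.~(\ref{dict}) gives Eq.~(\ref{main}) with
\begin{equation}
\cE=\hat\gamma+\dot h-\dot z,\qquad c=h-c^\perp-2z .
\label{Ec}
\end{equation}
The cutoffs enter $\ln\frc$ only through $\Phi(M_p)+\Phi(M_t)$, which cancels the evolution (\ref{evol}) of the two TMDs exactly. For the Drell-Yan process, $\cA$ and $-(\cD+\cE)$ are the standard CSS functions $A$ and $B$ \cite{BN,LZ}, as they must be.

\subsection{Expansion through three loops}
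The logarithms (\ref{logs}) satisfy
\begin{equation}
L_p\equiv\ln\frac{M_p^2}{\mu_b^2}=\ell+y_t,\qquad L_t\equiv\ln\frac{M_t^2}{\mu_b^2}=\ell+y_p,\qquad L_Q=\ell+y_p+y_t .
\end{equation}
We need the combinations $\Delta_k=L_p^k+L_t^k-L_Q^k$:
\begin{align}
\Delta_1&=\ell,\qquad\Delta_2=\ell^2-2y_py_t,\qquad\Delta_3=\ell^3-3y_py_t(2\ell+y_p+y_t),
\nonumber\\
\Delta_4&=\ell^4-2y_py_t\big[6\ell^2+6\ell(y_p+y_t)+2y_p^2+3y_py_t+2y_t^2\big].
\end{align}
We insert $a_\mu=a_b-\beta_0\lambda a_b^2+(\beta_0^2\lambda^2-\beta_1\lambda)a_b^3+\dots$, with $\lambda=\ln(\mu^2/\mu_b^2)$, into Eq.~(\ref{main}) and integrate over $\lambda$. This gives $\ln\frc=\sum_n\fc_na_b^n$ with
\begin{align}
\fc_1={}&2C\Delta_2-\cD_1\Delta_1+\cE_1L_Q+c_1,
\nonumber\\
\fc_2={}&-\frac23C\beta_0\Delta_3+\frac12(\cA_2+\beta_0\cD_1)\Delta_2-\cD_2\Delta_1-\frac12\beta_0\cE_1L_Q^2+\cE_2L_Q+c_2,
\nonumber\\
\fc_3={}&\frac13C\beta_0^2\Delta_4-\frac13\big(2C\beta_1+\beta_0\cA_2+\beta_0^2\cD_1\big)\Delta_3
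+\frac12\big(\cA_3+\beta_1\cD_1+2\beta_0\cD_2\big)\Delta_2
\nonumber\\
&-\cD_3\Delta_1+\frac13\beta_0^2\cE_1L_Q^3-\frac12(\beta_1\cE_1+2\beta_0\cE_2)L_Q^2+\cE_3L_Q+c_3 .
\label{three}
\end{align}
Here $\cA_n$ and $\cD_n$ are given in Eq.~(\ref{ADn}), $c_n=h_n-c_n^\perp-2z_n$, and
\begin{equation}
\cE_1=\hat\gamma_1,\quad\cE_2=\hat\gamma_2-\beta_0(h_1-z_1),\quad
\cE_3=\hat\gamma_3-\beta_1(h_1-z_1)-2\beta_0(h_2-z_2).
\end{equation}
Eq.~(\ref{three}), with the constants of Appendix~\ref{app:const}, is the three-loop coefficient function. Its two-loop logarithms do not depend on $z_2$ or $z_3$.

For gluon fusion the first two orders are
\begin{align}
\fc_1^g={}&2N_c\Big[\ell^2-2y_py_t+\frac{3\pi^2}2\Big],
\label{c1g}\\
\fc_2^g={}&-\frac23N_c\beta_0\Delta_3+N_c\Big[N_c\Big(\frac{134}9-4\zeta_2\Big)-\frac{20}9n_f\Big]\Delta_2
-N_c\beta_0\zeta_2\big[14\ell+15(y_p+y_t)\big]
\nonumber\\
&+N_c\Big[N_c\Big(12\zeta_3-\frac23\Big)+\frac23n_f\Big](y_p+y_t)
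+N_c^2\Big(\frac{2677}{81}+134\zeta_2-\frac{44}3\zeta_3-70\zeta_4\Big)
\nonumber\\
&-N_cn_f\Big(\frac{1504}{81}+20\zeta_2+\frac{40}3\zeta_3\Big)-C_Fn_f\Big(\frac{67}3-16\zeta_3\Big)-2z_2 .
\end{align}
The $\Delta_3$ term fixes the argument of the coupling in Eq.~(\ref{old}). It is $\mu^2=M_pM_t$ for the $y_py_t$ term and $\mu^2=\mu_b^2e^{\ell/3}$ for the $\ell^2$ term. For the Drell-Yan process the first order is
\begin{equation}
\fc_1^q=2C_F\Big[\ell^2-2y_py_t+\frac32(y_p+y_t)+\frac{3\pi^2}2-8\Big].
\end{equation}

\subsection{Comparison with the one-loop calculation}
The diagrams of Ref.~\cite{B23} were calculated for independent momentum fractions $\alpha_a,\beta_b$ and $\alpha'_a,\beta'_b$ on the two sides of the cut. In units of $\alpha_sN_c/2\pi$ the result was
\begin{equation}
\ell^2-\ln\frac{-i\alpha_ae^{\gamma_E}}{\sigma_t}\ln\frac{-i\beta_be^{\gamma_E}}{\sigma_p}
-\ln\frac{-i\alpha'_ae^{\gamma_E}}{\sigma_t}\ln\frac{-i\beta'_be^{\gamma_E}}{\sigma_p}+\pi^2 .
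\label{nonforward}
\end{equation}
In the forward case $\alpha_a=-\alpha'_a=x_A$ and $\beta_b=-\beta'_b=x_B$. The two products of logarithms then contribute
\begin{equation}
-2\,{\rm Re}\,\Big(y_t-\frac{i\pi}2\Big)\Big(y_p-\frac{i\pi}2\Big)=-2y_py_t+\frac{\pi^2}2 ,
\end{equation}
so Eq.~(\ref{nonforward}) agrees with Eq.~(\ref{c1g}), including the constant. This is an independent check, since $z_1$ was fixed from the TMD alone. The final forward formulas of Refs.~\cite{B23,B26} have the constant $\pi^2/2$. They omit the last term of Eq.~(\ref{nonforward}), and the constant should be $3\pi^2/2$.

\section{Transition to DGLAP evolution\label{sec:dglap}}

The definition (\ref{def}) does not require $Mb\gg1$, and $\cG^\sigma$ is finite at $b=0$. In this Section we take the trace over gluon indices and omit the factor $g^{2\kappa}$. For $M,1/b\gg\Lambda_{\rm QCD}$, the twist-two expansion of $\cB$ \cite{JPW} gives
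\begin{equation}
\cG_i^\sigma(x,b)=\sum_j\int_x^1\frac{d\xi}\xi\,\cI_{ij}(\xi,Mb,a_M)\,f_j(x/\xi,M),
\label{OPE}
\end{equation}
where $f_j$ are the $\MSb$ parton densities. At fixed $M$ this convolution can be inverted order by order. The TMD at momentum fraction $x/\xi$ has the same $M$ if its cutoff is $\xi\sigma$. Differentiating Eq.~(\ref{OPE}) and using $\dot f=P\otimes f$, we obtain a closed equation valid at any $Mb$:
\begin{equation}
\sigma\frac d{d\sigma}\cG_i^\sigma(x,b)=\sum_j\int_x^1\frac{d\xi}\xi\,\hat P_{ij}\;\cG_j^{\xi\sigma}\Big(\frac x\xi,b\Big),\qquad
\hat P=\Big(\frac{d\,\cI}{d\ln M^2}+\cI\otimes P\Big)\otimes\cI^{-1}.
\label{interp}
\end{equation}

To find $\cI$ at one loop, let $\bar\xi=1-\xi$ and let $p_{ij}(\xi)-\eps p'_{ij}(\xi)$ be the real-emission splitting function to order $\eps$. It is normalized so that $p_{ii}\to2C/\bar\xi$ as $\xi\to1$. The emitted parton has $\tau=\xi p^2/\bar\xi$, so it contributes
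\begin{equation}
2a\,(p_{ij}-\eps p'_{ij})\,\mu^{2\eps}e^{\gamma_E\eps}\int\frac{d^{2-2\eps}p}{\pi^{1-\eps}p^2}\exp\Big[i(p,b)_\perp-\frac{\xi p^2}{\bar\xi T}\Big].
\end{equation}
At $b=0$ and $\mu=M$ this equals $-\frac{2a}{\eps}(p_{ij}-\eps p'_{ij})(\xi/\bar\xi)^\eps$. The remainder is finite and follows from the Taylor series in $b$. After subtraction of the poles,
\begin{equation}
\cI_{1,ij}=z_1\delta_{ij}\delta(\bar\xi)+2p'_{ij}+2p_{ij}\Big[\ln\frac{\bar\xi}\xi-{\rm Ein}\Big(\frac{\omega\bar\xi}\xi\Big)\Big],\qquad\omega=\frac{x\sigma sb^2}4 .
\label{I1}
\end{equation}
Here ${\rm Ein}(y)=\int_0^y(1-e^{-t})\,dt/t$, and terms singular at $\xi=1$ are plus distributions. Hence
\begin{equation}
\hat P_{1,ij}=P_{1,ij}-2p_{ij}\big(1-e^{-\omega\bar\xi/\xi}\big).
\end{equation}

At $b=0$ the first-order kernel is the DGLAP kernel, and the next order is
\begin{equation}
\hat P_2=P_2+\cI_1\otimes P_1-P_1\otimes\cI_1-\beta_0\cI_1 .
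\end{equation}
This shows how rapidity evolution reproduces two-loop DGLAP evolution, as anticipated in Ref.~\cite{B23}.

At $\omega\gg1$ we use $\ln\omega+\gamma_E=L$ and $\int_0^\omega{\rm Ein}(y)\,dy/y\simeq(L^2+\zeta_2)/2$. Then
\begin{equation}
\cI_{1,ij}\to-C(2L^2+3\zeta_2)\,\delta_{ij}\delta(\bar\xi)-2Lp_{ij}+2p'_{ij}.
\end{equation}
The one-loop matching coefficient of $\tilde f_b$ onto $f(\mu_b)$ is $2p'_{ij}-C\zeta_2\delta_{ij}\delta(\bar\xi)$ \cite{Luo1,Luo2}. Inserting it into Eq.~(\ref{dict}) and evolving $f$ from $\mu_b$ to $M$ gives the same expression, which confirms Eq.~(\ref{dict}) directly at this order.

\section{Conclusions and outlook}

The ratio (\ref{def}) is a gauge-invariant TMD with a single cutoff. In the Sudakov region it equals the point-split TMD at one loop, and it is related to the CSS TMD by Eq.~(\ref{dict0}) to all orders. The hadronic tensor factorizes with the coefficient function (\ref{main}), whose three-loop expansion is Eq.~(\ref{three}). These all-order statements have the same status as the theorems (i)--(iii) from which they follow.

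The results have three limits. First, we considered only forward matrix elements. Second, we did not calculate the non-abelian two-loop diagrams with point splitting. Eq.~(\ref{def}) is a gauge-invariant continuation of that prescription, and we do not claim that it is the only one. Third, the factorization formula holds at any fixed $x_{A,B}$ provided $M_{p,t}\gg Q_\perp$, where $Q_\perp$ includes the saturation scale. We make no statement about BFKL or BK evolution below this region.

A natural next step is to match Eq.~(\ref{evol}) to that evolution, for which a leading-order interpolation was proposed in Ref.~\cite{B26}. On the DGLAP side, the two-loop kernel (\ref{interp}) at arbitrary $Mb$ can be extracted from the two-loop unintegrated beam functions of Refs.~\cite{GS1,GS2}.

\section{Appendix}

\subsection{Quark-loop check with point splitting\label{app:bubble}}

Here we test the two-loop kernel (\ref{evol}) against a direct calculation with point splitting. Consider the quark TMD with one quark bubble in the gluon line. In this subsection $\beta_0$ stands for its quark part $-2n_f/3$. The longitudinal part of the bubble is a gauge term, which gives only power corrections \cite{BC22}. The rest, together with its counterterm, multiplies the propagator by
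\begin{equation}
\frac{\beta_0a}\eps\Big[R(\eps)\Big(\frac{\mu^2}{-k^2}\Big)^\eps-1\Big],\qquad
R(\eps)=\frac{6e^{\gamma_E\eps}\Gamma(1+\eps)\Gamma^2(2-\eps)}{\Gamma(4-2\eps)}=1+\frac53\eps+\dots
\label{bubble}
\end{equation}

In the production diagrams the cut bubble acts as a gluon of mass $m\lesssim1/b$, and the weight depends only on its $\alpha$. By Eq.~(\ref{same}) the two prescriptions again agree. From Eq.~(\ref{V}), the virtual term at $\mu=M$ is
\begin{equation}
\frac{\beta_0a}\eps\big[R(\eps)V(\eps)-V(0)\big]=a^2C_F\beta_0\Big[\frac3{\eps^3}-\frac5{3\eps^2}-\frac1\eps\Big(\frac{28}9+\zeta_2\Big)-\frac{164}{27}-\frac{10}3\zeta_2\Big].
\end{equation}
So the minimally subtracted point-split TMD has the form (\ref{def2}), with $z_2=-C_F\beta_0\big(\frac{164}{27}+\frac{10}3\zeta_2\big)$.

We now calculate its evolution without using (i)--(iii). In four dimensions the factor (\ref{bubble}) is the term linear in $u$ of $(-\mu^2e^{5/3}/k^2)^u$, with $u$ replaced by $\beta_0a$ \cite{Beneke}. We differentiate Eq.~(\ref{eik}) with respect to $\ln\sigma$ at fixed $\mu$. Using Eqs.~(\ref{same}), (\ref{V}) and
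\begin{equation}
\int\frac{d^2p}{\pi}\frac{e^{i(p,b)_\perp}}{(p^2)^{1+u}}=\frac{\Gamma(-u)}{\Gamma(1+u)}\Big(\frac{b^2}4\Big)^u,
\end{equation}
we find at $\mu=M$
\begin{align}
&\frac{4aC_F}ue^{5u/3}\Big[v(u)-e^{u(L-2\gamma_E)}\frac{\Gamma(1-u)}{\Gamma(1+u)}\Big]
\nonumber\\
&\qquad\to-4aC_FL-a^2C_F\beta_0\Big(2L^2+\frac{20}3L-3\zeta_2\Big).
\label{fixedmu}
\end{align}

Since $\mu=M$ varies with $\sigma$, we must add the UV anomalous dimension of the operator. It comes from two $\sigma$-independent terms. One is the quark self-energy. The other is the part of the virtual gauge-link diagram in which the numerator cancels the eikonal denominator, and it is supported at $\alpha=0$. With a gluon mass $m$ their sum is
\begin{align}
&2aC_F\Gamma(\eps)\Big(\frac{\mu^2e^{\gamma_E}}{m^2}\Big)^\eps\int_0^1\!d\xi\,\xi^{-\eps}\big[2-(1-\eps)\xi\big]
\nonumber\\
&\qquad=2aC_Fn(\eps)\Big(\frac32+\frac94\eps+\dots\Big)\int_0^\infty\!\frac{dk_E^2}{k_E^2+m^2}\Big(\frac{\mu^2}{k_E^2}\Big)^\eps .
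\end{align}
By the dispersion relation, the bubble is included by inserting Eq.~(\ref{bubble}) at $-k^2=k_E^2$ in the last integral. The UV poles are then
\begin{equation}
\frac{3aC_F}\eps+a^2C_F\beta_0\Big(-\frac3{2\eps^2}+\frac1{4\eps}\Big),
\end{equation}
so the anomalous dimension is $3aC_F+\frac12a^2C_F\beta_0$. Adding it to Eq.~(\ref{fixedmu}) gives
\begin{equation}
\sigma\frac{d\ln\cG^\sigma}{d\sigma}=a_MC_F(3-4L)+a_M^2C_F\beta_0\Big(-2L^2-\frac{20}3L+\frac12+3\zeta_2\Big).
\label{direct}
\end{equation}
The $n_f$ parts of the constants listed below are $\cA_2=\frac{20}3C_F\beta_0$ and $\hat\gamma_2=C_F\beta_0(\frac12+4\zeta_2)$, so $\cD_2=C_F\beta_0(\frac12+3\zeta_2)$. With these values Eq.~(\ref{evol}) reproduces Eq.~(\ref{direct}) exactly.

\subsection{Necessary constants\label{app:const}}

The first coefficients of the $\beta$-function are $\beta_0=\frac{11}3N_c-\frac23n_f$ and $\beta_1=\frac{34}3N_c^2-\frac{10}3N_cn_f-2C_Fn_f$. The cusp and soft constants are taken from Ref.~\cite{LZ}, with our index counting loops:
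\begin{align}
\Gamma_1={}&4C,\qquad\Gamma_2=C\Big[N_c\Big(\frac{268}9-8\zeta_2\Big)-\frac{40}9n_f\Big],
\nonumber\\
\Gamma_3={}&C\Big[N_c^2\Big(\frac{490}3-\frac{1072}9\zeta_2+\frac{88}3\zeta_3+88\zeta_4\Big)
-N_cn_f\Big(\frac{836}{27}-\frac{160}9\zeta_2+\frac{112}3\zeta_3\Big)
\nonumber\\
&\quad-C_Fn_f\Big(\frac{110}3-32\zeta_3\Big)-\frac{16}{27}n_f^2\Big],
\nonumber\\
\gamma_1^r={}&\gamma_1^s=0,\qquad\gamma_2^r=C\Big[N_c\Big(28\zeta_3-\frac{808}{27}\Big)+\frac{112}{27}n_f\Big],\qquad c_1^\perp=-2C\zeta_2,
\nonumber\\
c_2^\perp={}&C\Big[N_c\Big(\frac{2428}{81}-\frac{67}3\zeta_2-\frac{154}9\zeta_3+10\zeta_4\Big)-n_f\Big(\frac{328}{81}-\frac{10}3\zeta_2-\frac{28}9\zeta_3\Big)\Big].
\end{align}
Eq.~(11) of the same paper gives $\gamma_2^r-\gamma_2^s=-2C\zeta_2\beta_0$ and $\gamma_3^r-\gamma_3^s=-2C\zeta_2\beta_1-2\beta_0\rho$, where
\begin{equation}
\rho=C\Big[N_c\Big(\frac{2428}{81}+\frac{67}9\zeta_2-\frac{22}9\zeta_3-31\zeta_4\Big)-n_f\Big(\frac{328}{81}+\frac{10}9\zeta_2-\frac49\zeta_3\Big)\Big].
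\end{equation}

For gluon fusion, the splitting functions \cite{VMV} and the form factor \cite{Baikov,GGHIS} give
\begin{align}
\hat\gamma_1={}&0,\qquad\hat\gamma_2=N_c^2\Big(12\zeta_3-\frac23\Big)+\frac23N_cn_f,\qquad h_1=14N_c\zeta_2,
\nonumber\\
\hat\gamma_3={}&N_c^3\Big(-\frac{362}{27}+\frac83\zeta_2+\frac{536}3\zeta_3+\frac{55}3\zeta_4-16\zeta_2\zeta_3-80\zeta_5\Big)
\nonumber\\
&+N_c^2n_f\Big(\frac{358}{27}-\frac83\zeta_2-\frac{80}3\zeta_3-\frac{10}3\zeta_4\Big)-2N_cC_Fn_f+\frac4{27}N_cn_f^2,
\nonumber\\
h_2={}&N_c^2\Big(\frac{5105}{81}+\frac{335}3\zeta_2-\frac{286}9\zeta_3-60\zeta_4\Big)
\nonumber\\
&-N_cn_f\Big(\frac{1832}{81}+\frac{50}3\zeta_2+\frac{92}9\zeta_3\Big)-C_Fn_f\Big(\frac{67}3-16\zeta_3\Big).
\end{align}
The three-loop constant $c_3=h_3-c_3^\perp-2z_3$, with $c_3^\perp$ from Eq.~(10) of Ref.~\cite{LZ}, is
\begin{align}
c_3={}&N_c^3\Big(\frac{12213662}{6561}+\frac{915020}{729}\zeta_2-\frac{154300}{243}\zeta_3-\frac{20972}9\zeta_4
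\nonumber\\
&\qquad-\frac{2024}9\zeta_2\zeta_3+\frac{880}3\zeta_5-\frac{1136}9\zeta_3^2+\frac{12472}{27}\zeta_6\Big)
\nonumber\\
&+N_c^2n_f\Big(-\frac{7117249}{6561}-\frac{109640}{729}\zeta_2-112\zeta_3+\frac{16340}{27}\zeta_4-\frac{976}9\zeta_2\zeta_3+\frac{1408}9\zeta_5\Big)
\nonumber\\
&+N_cC_Fn_f\Big(-\frac{149246}{243}-\frac{136}3\zeta_2+\frac{25640}{81}\zeta_3-24\zeta_4+\frac{448}3\zeta_2\zeta_3+\frac{992}9\zeta_5\Big)
\nonumber\\
&+N_cn_f^2\Big(\frac{611657}{6561}-\frac{304}{27}\zeta_2+\frac{9712}{243}\zeta_3-\frac{1016}{27}\zeta_4\Big)
+C_F^2n_f\Big(\frac{608}9+\frac{592}3\zeta_3-320\zeta_5\Big)
\nonumber\\
&+C_Fn_f^2\Big(\frac{8962}{81}-\frac{184}9\zeta_2-\frac{224}3\zeta_3-\frac{16}9\zeta_4\Big)-2z_3 .
\end{align}

For the Drell-Yan process \cite{MVV,GGHIS},
\begin{align}
\hat\gamma_1={}&3C_F,\qquad h_1=C_F(14\zeta_2-16),
\nonumber\\
\hat\gamma_2={}&C_F^2\Big(\frac32-12\zeta_2+24\zeta_3\Big)+C_FN_c\Big(\frac{17}6+\frac{44}3\zeta_2-12\zeta_3\Big)-C_Fn_f\Big(\frac13+\frac83\zeta_2\Big),
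\nonumber\\
h_2={}&C_F^2\Big(-\frac14+58\zeta_2-60\zeta_3-44\zeta_4\Big)+C_Fn_f\Big(\frac{4085}{162}-\frac{182}9\zeta_2+\frac49\zeta_3\Big)
\nonumber\\
&+C_FN_c\Big(-\frac{51157}{324}+\frac{1061}9\zeta_2+\frac{626}9\zeta_3-16\zeta_4\Big).
\end{align}
We do not reprint the two remaining quark constants. $\hat\gamma_3$ is the coefficient of $\delta(1-x)$ in the three-loop non-singlet kernel of Ref.~\cite{MVV}. $h_3$ is the $a^3$ coefficient of $\ln|C^q|^2$ at $\mu=Q$, where $C^q$ is the time-like matching coefficient in Sect.~7 of Ref.~\cite{GGHIS}. Its singlet term depends on the quark charges, so at three loops $\frc$ is applied flavor by flavor.

\end{document}
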